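\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{remark}
\newtheorem{case}{Case}
\newcommand{\M}{\mathbb{M}}
\newcommand{\orb}{\mathbb{O}}
\newcommand{\punct}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\SSigma}{\mathbf{\Sigma}}
\newcommand{\SP}{\mathcal{S}}
\newcommand{\hSP}{\widehat{\mathcal{S}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\RA}[1]{R\langle\!\langle #1\rangle\!\rangle}

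\title[SPs arising from punctured surfaces with orbifold points]{Species with potential arising from surfaces with orbifold points of order 2: arbitrary weights and arbitrary punctures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\SSigma=(\Sigma,\M,\orb)$ be a surface with marked points, order-2 orbifold points and any number of punctures, other than a closed sphere with $|\M|+|\orb|\leq4$, and let $\omega:\orb\to\{1,4\}$ be any function. We associate a species with potential (SP) to each colored tagged triangulation and prove that every flip is realized by the corresponding SP-mutation. Geuenich and Labardini-Fragoso proved this for unpunctured and once-punctured closed surfaces, and for the constant weight $4$, and posed the general case as a problem.

Over their cyclic Galois extensions, our colored triangulations exist exactly when $\Sigma$ has boundary or the number of orbifold points of weight $1$ is even. We show that for the remaining surfaces with at least two punctures, no species over a cyclic extension admits a non-degenerate potential. Non-cyclic number fields remove the obstruction, except on spheres with exactly one orbifold point of weight $1$. There no realization by fields is non-degenerate, but one by quaternion algebras and fields is. Hence all the Felikson-Shapiro-Tumarkin matrices of $\SSigma$ have non-degenerate realizations over $\Q$.
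\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Felikson-Shapiro-Tumarkin \cite{FeST} attach to each tagged triangulation $\tau$ of a surface with marked points and order-2 orbifold points $\SSigma=(\Sigma,\M,\orb)$ one skew-symmetrizable matrix $B(\tau,\omega)$ for every choice of weights $\omega:\orb\to\{1,4\}$. They prove that flips act on these matrices as mutations.

Geuenich and Labardini-Fragoso lifted this to species with potential in two situations. In \cite{GL1} punctures are allowed, but $\omega$ is the constant function $4$ and spheres need at least seven marked points. In \cite[Theorem 7.1]{GL2} the weights are arbitrary, but the surface is unpunctured, or closed with one puncture. Whether arbitrary weights and arbitrary punctures can be handled together is \cite[Problem 12.3]{GL2}.

Here we solve that problem, leaving aside the closed spheres with $|\M|+|\orb|\leq 4$ (the once-punctured ones are left aside in \cite{GL2} as well). The main result, Theorem \ref{thm:main}, says that flips of colored tagged triangulations are compatible with SP-mutation, for all weights and any number of punctures. It contains \cite[Theorem 7.1]{GL2} in the sense of Remark \ref{rem:comparison}. We then determine which ground fields can be used. Let $u$ be the number of orbifold points of weight $1$. In characteristic different from $2$, Theorem \ref{thm:trichotomy} states that $B(\tau,\omega)$ has a realization by a non-degenerate SP
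\begin{itemize}
\item over the cyclic extensions of \cite{GL2}, or over a finite field, if and only if $\Sigma$ has boundary, or there is only one puncture, or $u$ is even;
\item by fields, if and only if $\SSigma$ is not a closed sphere with at least two punctures and $u=1$;
\item by division algebras over $\Q$, always.
\end{itemize}
Thus the answer to the problem, in the setting where it was posed, depends on a parity, and it becomes positive once quaternions are admitted.

These results belong to the attempt to extend the mutation theory of Derksen-Weyman-Zelevinsky \cite{DWZ} to skew-symmetrizable matrices; see \cite[Question 2.23]{GL1}. Non-degenerate realizations are known under arithmetic conditions on the symmetrizer \cite{LZ,LA}, and matrices without such realizations in particular frameworks appear in \cite{Dem,GL1}. Recently Fei \cite{Fei} proved that a species over $\mathbb{C}((t))$ admits a non-degenerate potential if and only if the signed multiplicities of its simple bimodules stay sign-coherent under all mutations. He also showed that the matrices built by triangular extensions and mutations have such a species. Our obstruction is a failure of this sign-coherence, traced to the fundamental group of $\Sigma\setminus\orb$. For $\orb=\varnothing$, the compatibility of flips and mutations is due to Labardini-Fragoso \cite{L1,L4}, except on the five-punctured sphere, where Geiss, Labardini-Fragoso and Schr\"oer \cite{GLS} obtained it up to a scalar multiple of the potential. Our proof includes that sphere, with no scalar.

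The paper is organized as follows. Sections \ref{sec:surfaces} and \ref{sec:SPs} fix the combinatorial and algebraic background. In Section \ref{sec:colored} we extend the cocycles of \cite{GL2} by adding a condition at each puncture and by allowing non-abelian coefficients. Section \ref{sec:SP} defines the SPs. There each pending arc and each self-folded triangle carries an algebra of rank two over the field of the ordinary arcs. This Morita-equivalent description is suggested by the semilinear clannish algebras of Bennett-Tennenhaus and Labardini-Fragoso \cite{BTL}, and it reduces the analysis of flips to four cases. Section \ref{sec:main} states the main theorem, Section \ref{sec:fields} deals with the ground fields, and Section \ref{sec:examples} gives an example and some problems.

Section \ref{sec:proof} contains the proof of the main theorem. To flip a folded side we need a version of the Popping Theorem of \cite{L4}. As in \cite{L4}, we transport it from one convenient triangulation. We choose one in which all punctures, or all but one, lie inside self-folded triangles, like the triangulations used in \cite{GLS} for surfaces with boundary. The method of lengthening cycles comes from \cite{L4,Lad,GLS}.

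\section{Triangulated surfaces with punctures and weighted orbifold points}\label{sec:surfaces}

Let $\SSigma=(\Sigma,\M,\orb)$ be a compact connected oriented surface with marked points and order-2 orbifold points, as in \cite[Section 2]{GL2}, with an arbitrary set $\punct\subseteq\M$ of punctures. Throughout the paper we exclude
\begin{itemize}
\item closed spheres with $|\M|+|\orb|\leq4$;
\item monogons with $|\punct|+|\orb|=1$, and monogons, digons and triangles with $\punct=\orb=\varnothing$.
\end{itemize}
We fix $\omega:\orb\to\{1,4\}$, write $g$ for the genus of $\Sigma$, and put $u=|\omega^{-1}(1)|$.

We draw each pending arc as a loop around its orbifold point, based at its marked endpoint. An ideal triangulation $\tau$ then cuts $\Sigma$ into triangles and discs containing one orbifold point each. A triangle is \emph{proper} if it is not self-folded; its three sides are then distinct. A self-folded triangle has a loop $\ell$, a folded side $r$ and an \emph{enclosed} puncture. A \emph{monogon} of $\tau$ is a self-folded triangle or a disc around an orbifold point. By our exclusions, the loop of each monogon is a side of exactly one proper triangle. An arc is \emph{ordinary} if it is neither folded nor the loop of a monogon; it then separates two different proper triangles. A \emph{side of $\tau$} is an ordinary arc, the loop of a monogon, or a boundary segment.

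Using the orientation, we regard each \emph{corner} of a triangle, and the only corner of each disc around an orbifold point, as an arrow $a:t(a)\to h(a)$ between the two edges that form it. Arrows are composed like functions. The corners of a triangle form a 3-cycle. The corners at a puncture form a cycle, whose length is the \emph{valence} of the puncture. The punctures of valence $1$ are the enclosed ones.

\begin{lemma}\label{lem:2cycles}
Two corners of proper triangles form a 2-cycle only if they are the corners at a puncture of valence $2$. The two arcs at such a puncture are ordinary, and they lie on no other 2-cycle of such corners.
\end{lemma}

\begin{proof}
The two corners cannot lie in the same proper triangle. So both of their sides are ordinary, and across each side they are consecutive around a marked point. This proves all but the last claim. A second 2-cycle through one of the arcs would identify the third sides of the two triangles, and $\SSigma$ would be a thrice-punctured sphere.
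\end{proof}

We use two standard facts. First, any two ideal triangulations are connected by flips of arcs that are not folded \cite[Theorem 4.2]{FeST}. Second, tagged triangulations are represented by ideal triangulations with signs $\eps(p)=\pm1$ at the punctures; see \cite[Section 9]{FoST}, \cite[Section 2.2]{L4} and \cite{BS,GL1}. The ends at $p$ are notched when $\eps(p)=-1$, and a loop enclosing $p$ stands for the folded side with the opposite tag at $p$. Flipping an arc that is not folded flips the tagged arc it represents. Changing the sign of an enclosed puncture keeps the tagged triangulation, but exchanges the tagged arcs represented by $\ell$ and $r$.

For $i\in\tau$ let $d_i=\omega(o)$ if $i$ is the pending arc of $o\in\orb$, and $d_i=2$ otherwise. Put $m_i=2$ if $d_i=4$, and $m_i=1$ otherwise. Let $n_{ij}$ count the corners of proper triangles going from $j$ to $i$, a folded side being replaced by its loop. The matrix $B(\tau,\omega)$ of \cite{FeST}, in the conventions of \cite[Remark 3.5]{GL2}, is given by
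\begin{equation}\label{eq:B}
d_i\,b_{ij}=2\,m_im_j\,(n_{ij}-n_{ji}).
\end{equation}

\section{Mutations of species with potential}\label{sec:SPs}

Let $F$ be a field of characteristic different from $2$. All algebras and bimodules have a central action of $F$. Let $R$ be a finite-dimensional separable $F$-algebra whose simple factors are fields or (possibly split) quaternion algebras over their centers. The factors are indexed by \emph{vertices} $i$ and have units $e_i$. A \emph{species} is a finite-dimensional $R$-bimodule $A$ with $e_iAe_i=0$ for all $i$. It is \emph{2-acyclic} if $e_iAe_j\neq0$ implies $e_jAe_i=0$.

A \emph{potential} is an element of order at least $2$ of the complete tensor algebra $\RA{A}$, taken modulo the closed span of commutators. We write $\sim$ for this congruence. A \emph{right-equivalence} of SPs is a filtered isomorphism of complete tensor algebras that fixes $R$ and matches the potentials. Let $(r)$ and $(r^\vee)$ be dual bases of $R$ for a non-degenerate symmetric trace form. The cyclic derivative along $f\in A^\vee=\Hom_F(A,F)$ is
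$$
\partial_f(a_1\cdots a_n)=\sum_j\sum_{r,r'}f(ra_jr')\;r'^\vee a_{j+1}\cdots a_na_1\cdots a_{j-1}r^\vee .
$$
An SP is \emph{trivial} if its potential is quadratic and its cyclic derivatives span $A$. It is \emph{reduced} if its potential has no quadratic part.

Let $e$ be a central idempotent with $eAe=0=e(A\otimes_RA)e$, and put $U=Ae$, $V=eA$. Let $U^*$ be the dual of $U$ as a left $R$-module and $V^*$ the dual of $V$ as a right $R$-module. The identity maps define elements $c_U\in U^*\otimes_RU$ and $c_V\in V\otimes_RV^*$, which commute with $R$. The \emph{premutation} of $(A,S)$ at $e$ is
$$
\widetilde\mu_e(A,S)=\bigl((1-e)A(1-e)\oplus[U\otimes_RV]\oplus U^*\oplus V^*,\ [S]+[c_Uc_V]\bigr),
$$
where brackets declare the elements of $U\otimes_RV$ to be of degree one. It is the composite of the premutations at the vertices in $e$. For the species of \cite{GL1}, the term $[c_Uc_V]$ becomes that of \cite[Definition 3.19]{GL1} after rescaling the reversed arrows.

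\begin{thm}\label{thm:DWZ}
Every SP $X$ is right-equivalent to the direct sum of a trivial SP and a reduced SP $X_\red$. The right-equivalence classes of $X_\red$ and of $\widetilde\mu_e(X)$ depend only on that of $X$.
\end{thm}

This is \cite[Theorems 4.6 and 5.2]{DWZ} for quivers and \cite[Theorems 3.16 and 3.21]{GL1} over cyclic extensions. For separable algebras it is due to Nguefack \cite{Ng}.

We write $X\approx Y$ if $X_\red$ and $Y_\red$ are right-equivalent, and define the \emph{mutation} by $\mu_e(X)=\widetilde\mu_e(X_\red)_\red$. If $\widetilde\mu_e(X)$ is defined, then the trivial summand of $X$ does not meet $e$, so $\mu_e(X)\approx\widetilde\mu_e(X)$. An SP is \emph{non-degenerate} if it and all its iterated mutations at vertices are 2-acyclic.

A 2-acyclic SP is a \emph{realization} of $B=(b_{ij})$ if the $F_i=e_iR$ are division algebras and, whenever $b_{ij}\geq0$, the bimodule $e_iAe_j$ has dimension $b_{ij}$ over $F_i$ and $-b_{ji}$ over $F_j$. It is a realization \emph{by fields} if the $F_i$ are commutative; by our conventions they are then separable over $F$. A count of dimensions shows that a 2-acyclic mutation of a realization realizes the mutated matrix.

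\begin{lemma}\label{lem:operations}
Up to right-equivalence, each of the following operations commutes with reduction and with mutation at the surviving vertices.
\begin{enumerate}
\item Deleting a set of vertices, and setting the arrows incident to them equal to zero.
\item Passing to $(\eta R\eta,\ \eta A\eta,\ \sum_jr'_jSr_j)$, where $\eta\in R$ is idempotent and $1=\sum_jr_jr'_j$ with $r_j\in R\eta$, $r'_j\in\eta R$.
\item Passing to $(H\otimes_FR,\ H\otimes_FA,\ 1\otimes S)$, for $R$ commutative and $H$ a quaternion algebra over $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Operations (1) and (3) preserve right-equivalences, direct sums, trivial SPs and reduced SPs, and commute with premutation, directly from the definitions. In (2), the functor $M\mapsto\eta M\eta$ is an equivalence of bimodule categories compatible with tensor products, duals and quotients by commutators. So the same holds, except that $[c_Uc_V]$ is multiplied by $2$ if $e_kR$ is the ring of $2\times2$ matrices over $\eta e_kR\eta$. Rescaling $U^*$ removes this factor.
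\end{proof}

\section{Colored triangulations, their flips and their pops}\label{sec:colored}

\begin{defi}
\emph{Field data} for $\omega$ consist of a finite separable extension $L/F$, with automorphism group $\Gamma=\Aut(L/F)$, and for each $o\in\orb$ an algebra $R_o=L\oplus Ls_o$ with $s_oz=\theta_o(z)s_o$ for $z\in L$, where $\theta_o\in\Gamma$ and
\begin{itemize}
\item if $\omega(o)=4$, then $\theta_o=1$ and $s_o^2$ is a non-square of $L$, so that $R_o$ is a field;
\item if $\omega(o)=1$, then $\theta_o$ has order $2$ and $s_o^2=1$, so that $R_o\cong M_2(L^{\theta_o})$.
\end{itemize}
\end{defi}

\begin{ex}\label{ex:cyclic}
Let $F\subseteq L\subseteq E$, $\theta\in\operatorname{Gal}(L/F)$ and $v\in E$ be as in \cite[Section 6.1]{GL2}. Thus $[L:F]=2$, and if the weight $4$ occurs, then $E=F(v)$ is cyclic of degree $4$ and $v^2\in L$. The \emph{cyclic data} are given by $\theta_o=\theta$ for $\omega(o)=1$, and by $R_o=E$, $s_o=v$ for $\omega(o)=4$.
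\end{ex}

\begin{defi}
Fix field data. A \emph{coloring} of an ideal triangulation $\tau$ is a function $\xi$ from its corners to $\Gamma$ such that
\begin{enumerate}
\item $\xi$ takes the value $\theta_o$ at the corner of the disc around $o$, for each $o\in\orb$;
\item $\xi(a)\xi(b)\xi(c)=1$ for the 3-cycle $abc$ of each triangle, proper or not;
\item $\xi(a_1)\cdots\xi(a_n)=1$ for the cycle $a_1\cdots a_n$ around each puncture.
\end{enumerate}
A \emph{colored triangulation} is a triple $(\tau,\xi,\eps)$ with $\xi$ a coloring and $\eps:\punct\cup\orb\to\{\pm1\}$ any function. Its tagged triangulation is the one represented by $(\tau,\eps|_\punct)$.
\end{defi}

\begin{prop}\label{prop:existence}
A given $\tau$ has a coloring if and only if some homomorphism $\pi_1(\Sigma\setminus\orb)\to\Gamma$ sends a small loop around each $o$ to a conjugate of $\theta_o$. For the cyclic data, this happens if and only if $\partial\Sigma\neq\varnothing$ or $u$ is even.
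\end{prop}

\begin{proof}
Form the 2-complex whose edges are the corners, with one 2-cell for each triangle and one for each puncture. It is a deformation retract of $\Sigma\setminus\orb$, and the corner in (1) is a loop around $o$. Conditions (2) and (3) say that $\xi$ is a $\Gamma$-valued 1-cocycle. Cocycles modulo the changes $\xi(a)\mapsto\phi(h(a))\xi(a)\phi(t(a))^{-1}$ correspond to conjugacy classes of homomorphisms. The loops in (1) sit at different vertices, so their values can be conjugated independently. Finally, the classes of these loops in $H_1(\Sigma\setminus\orb;\mathbb{F}_2)$ are independent if $\partial\Sigma\neq\varnothing$. Otherwise their only relation is that they add up to zero.
\end{proof}

We now define three moves. Values of $\xi$ and $\eps$ that are not mentioned are kept.

\emph{Flip of an arc $k$ that is neither pending nor folded.} Let $a_1b_1c_1$ and $a_2b_2c_2$ be the two triangles at $k$, with $t(b_i)=k=h(c_i)$. In $\sigma=f_k(\tau)$ they are replaced by triangles which we write $c_2^*b_1^*[b_1c_2]$ and $c_1^*b_2^*[b_2c_1]$. Put
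\begin{equation}\label{eq:flip}
\zeta(b_i^*)=\xi(b_i)^{-1},\qquad\zeta(c_i^*)=\xi(c_i)^{-1},\qquad\zeta([b_ic_j])=\xi(b_i)\xi(c_j).
\end{equation}
In the cycles around punctures, $a_i$ is replaced by $c_i^*b_i^*$, and $b_ic_j$ by $[b_ic_j]$ for $i\neq j$. Hence $\zeta$ is a coloring. This move is an involution.

\emph{Flip of the pending arc $k$ of $o$.} Let $abc$ be the proper triangle at $k$, with $t(b)=k=h(c)$. The flip moves the monogon into the corner $a$. The new triangle is $a'b'c'$, with $t(b')=k=h(c')$. Change the sign of $\eps(o)$ and put
\begin{equation}\label{eq:pendingflip}
\zeta(a')=\xi(b)\theta_o\xi(c),\qquad\zeta(b')=\xi(c)^{-1},\qquad\zeta(c')=\theta_o\xi(b)^{-1}.
\end{equation}
Since $\zeta(b')\theta_o\zeta(c')=\xi(a)$, the products around punctures are preserved, and $\xi\mapsto\zeta$ is a bijection between colorings.

\emph{Pop at an enclosed puncture $p$.} Let $\kappa$ be the color of the corner $\ell\to r$ of its self-folded triangle. By (2) and (3), the corners $r\to r$ and $r\to\ell$ have colors $1$ and $\kappa^{-1}$. Let $abc$ be the proper triangle at $\ell$, with $t(b)=\ell=h(c)$. Keep $\tau$, change the sign of $\eps(p)$, and replace
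\begin{equation}\label{eq:pop}
(\kappa,\ \xi(b),\ \xi(c))\quad\text{by}\quad(\kappa^{-1},\ \xi(b)\kappa^{-1},\ \kappa\,\xi(c)).
\end{equation}
The result is a colored triangulation with the same tagged triangulation.

\begin{defi}
The \emph{colored flip} of a tagged arc is the flip of the arc that represents it. If that arc is folded, we first pop the enclosed puncture, after which the tagged arc is represented by the loop.
\end{defi}

\section{The species with potential of a colored triangulation}\label{sec:SP}

Fix field data and scalars $x_p\in F^\times$ for $p\in\punct$. Let $(\tau,\xi,\eps)$ be a colored triangulation, and put $y_p=\eps(p)x_p$.

\subsection{The species}
To each side $k$ of $\tau$ we attach an algebra $R_k$ containing $L$, and to each loop of a monogon an element $s_k$ with $R_k=L\oplus Ls_k$.
\begin{itemize}
\item If $k$ is ordinary or a boundary segment, then $R_k=L$.
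\item If $k$ is the pending arc of $o$, then $R_k=R_o$ and $s_k=\eps(o)s_o$.
\item If $\ell$ encloses the puncture $p$, and $r,\kappa$ are as above, then $R_\ell=Le_\ell\times Le_r$. We embed $L$ by $z\mapsto ze_\ell+\kappa(z)e_r$ and put $s_\ell=-y_pe_r$.
\end{itemize}
The vertices of $R=\prod_kR_k$ are the boundary segments and the arcs of $\tau$. We label the latter by the tagged arcs they represent.

We say that an element $w$ going from a side $j$ to a side $i$ has \emph{twist} $\gamma\in\Gamma$ if $wz=\gamma(z)w$ for all $z\in L$. Twists are multiplicative. An \emph{arrow} $a:j\to i$ of twist $\gamma$ stands for the bimodule $R_iaR_j$ generated by $a$ subject to this relation only. Let $\widehat A$ be the direct sum of one arrow of twist $\xi(a)$ for each corner $a$ of a proper triangle.

\begin{remark}\label{rem:rules}
We will use three rules.
\begin{enumerate}
\item To define an endomorphism of $\RA{\widehat A}$, one may send each arrow to any element of positive order with the same ends and the same twist.
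\item A cycle $w$ of twist $\gamma\neq1$ is zero as a potential. Indeed $z'(\gamma(z)-z)w=(z'w)z-z(z'w)\sim0$ for all $z,z'\in L$.
\item If $a$ and $d$ are opposite arrows of twists $\gamma$ and $\gamma^{-1}$, then $ad$ is a trivial potential on them. To see this, let $\pi:R_k\to L$ be the $L$-bimodule projection that kills $s_o$, respectively $e_\ell-e_r$, and use the trace form $\Tr_{L/F}\circ\pi$. For $f(rdr')=\Tr_{L/F}(\pi(r)\gamma^{-1}(\pi(r')))$ one gets $\partial_f(ad)=\sum_zz^\vee za=a$, where $z$ runs over a basis of $L$. By symmetry $d$ is a cyclic derivative too.
\end{enumerate}
\end{remark}

\subsection{The potential}
For a puncture $p$ that is not enclosed, let $C_p$ be the cycle of corners around $p$, with the part inside each monogon replaced by the element $s_k$ of its loop. It has trivial twist. Put
\begin{equation}\label{eq:potential}
\widehat S=\sum_{abc\ \text{proper triangle}}abc\ +\sum_{p\ \text{not enclosed}}y_p\,C_p,\qquad\hSP(\tau,\xi,\eps)=(\widehat A,\widehat S).
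\end{equation}

\begin{defi}\label{def:SP}
The SP $\SP(\tau,\xi,\eps)$ is obtained from $\hSP(\tau,\xi,\eps)_\red$ by deleting the boundary segments and applying operation (2) of Lemma \ref{lem:operations}. Here $\eta$ has component $(1+s_o)/2$ at the pending arc of each $o$ of weight $1$, and component $1$ at all other arcs.
\end{defi}

The fields at the vertices of weight $1$, $2$ and $4$ are therefore $L^{\theta_o}$, $L$ and $R_o$.

\begin{prop}\label{prop:realizes}
$\SP(\tau,\xi,\eps)$ is a realization of $B(\tau,\omega)$ by fields.
\end{prop}

\begin{proof}
By Lemma \ref{lem:2cycles} and Remark \ref{rem:rules}(3), reduction removes exactly the two corners at each puncture of valence $2$, and what remains is 2-acyclic. The field at $i$ has degree $[L:F]\,d_i/2$ over $F$. Each corner counted by $n_{ij}$ contributes a bimodule of dimension $[L:F]\,m_im_j$ over $F$. Now compare with \eqref{eq:B}.
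\end{proof}

\section{Tagged flips are compatible with SP-mutation}\label{sec:main}

\begin{thm}\label{thm:main}
Let $\SSigma$ be a surface as in Section \ref{sec:surfaces}, with any number of punctures, and let $\omega:\orb\to\{1,4\}$ be any function. Fix any field data and any scalars $x_p\in F^\times$. Let $(\tau,\xi,\eps)$ be a colored triangulation.
\begin{enumerate}
\item A pop does not change the right-equivalence class of $\SP(\tau,\xi,\eps)$.
\item If $(\sigma,\zeta,\eps')$ results from the colored flip of a tagged arc $k$, then $\mu_k(\SP(\tau,\xi,\eps))$ is right-equivalent to $\SP(\sigma,\zeta,\eps')$.
\end{enumerate}
\end{thm}

The proof is given in Section \ref{sec:proof}. Together with Proposition \ref{prop:realizes}, the theorem yields:

\begin{coro}\label{coro:nondeg}
$\SP(\tau,\xi,\eps)$ is a non-degenerate realization of $B(\tau,\omega)$.
\end{coro}

We also need a variant. To \emph{release} a puncture $q$ is to drop condition (3) at $q$ and put $x_q=0$. All definitions still make sense when $q$ is not enclosed, and flips preserve the conjugacy class of the product of the colors around $q$. Section \ref{sec:proof} also proves the following.

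\begin{prop}\label{prop:released}
Suppose $q$ is released and has valence at least $3$ in $\tau$. Then Proposition \ref{prop:realizes} holds for $\tau$, and Theorem \ref{thm:main}(2) holds for every arc of $\tau$ that is not folded.
\end{prop}

\begin{remark}\label{rem:comparison}
Take the cyclic data, and let $\SSigma$ be unpunctured, or closed with a single puncture, which we release. Restricting colorings to the corners that avoid the boundary and the arcs of weight $1$ gives all the cocycles of \cite{GL2}, and \eqref{eq:flip} and \eqref{eq:pendingflip} restrict to the colored flips defined there.

The SPs agree as well. An arrow between two arcs of weight $4$ decomposes as $\delta_0+\delta_1$. At an arc of weight $1$ we have $1=\eta+z^{-1}\eta z$, where $\theta(z)=-z\neq0$. So operation (2) of Lemma \ref{lem:operations} turns $abc$ into twice a 3-cycle if one side has weight $1$. If both ends of $a$ have weight $1$, it gives $2(\delta_0\beta\gamma\pm\delta_1\beta z\gamma)$, with $\delta_0=\eta a\eta$, $\delta_1=\eta az^{-1}\eta$, $\beta=\eta b$ and $\gamma=c\eta$. Up to rescaling arrows, these are the potentials of \cite[Section 6.2]{GL2}. Hence \cite[Theorem 7.1]{GL2} is a special case of Theorem \ref{thm:main} and Proposition \ref{prop:released}.
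\end{remark}

\section{Ground fields of non-degenerate realizations}\label{sec:fields}

On closed surfaces, the condition in Proposition \ref{prop:existence} is forced by non-degeneracy, whichever species and potential one starts from.

\begin{thm}\label{thm:obstruction}
Let $\Sigma$ be closed, with $|\punct|\geq2$ and $u\geq1$. Suppose $B(\tau,\omega)$ has a non-degenerate realization by fields over $F$. Then the fields at the non-pending arcs are all isomorphic to one field $L$, and there is a homomorphism $\pi_1(\Sigma\setminus\orb)\to\Aut(L/F)$ that sends a small loop around $o$ to an element of order $2$ if $\omega(o)=1$, and to $1$ if $\omega(o)=4$.
\end{thm}

\begin{proof}
\emph{Step 1: a triangulation.} Fix $q\in\punct$. There is a triangulation $\tau_0$ in which all other punctures are enclosed and no two proper triangles share two sides. Note that it has $|\punct|+|\orb|-1\geq2$ monogons. If $g=0$, the second condition follows from the first, because the dual graph is a tree. If $g>0$, start from a triangulation of $(\Sigma,\{q\})$ and insert the monogons one at a time. Each insertion replaces an ordinary arc by a digon made of a proper triangle and a monogon, and so subdivides an edge of the dual graph. For $g=1$, subdivide at least two of the three edges. For $g\geq2$, start from the fan $T_1,\dots,T_{4g-2}$ of a $4g$-gon with opposite sides glued. Besides consecutive triangles, its dual graph joins $T_1$ to $T_{2g}$, $T_{2g-1}$ to $T_{4g-2}$, and $T_j$ to $T_{j+2g}$, so it has no multiple edges.

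By mutating, we may assume that the given SP $Y_0=(A,S)$ realizes $B(\tau_0,\omega)$.

\emph{Step 2: the species.} Two sides of $\tau_0$ are joined by at most one corner $a$; let $A_a$ be the corresponding summand of $A$. Bimodules between non-pending arcs have dimension at most one on either side, and these arcs span a connected subquiver. So we may identify all their fields with one field $L$.

There are at least two proper triangles, so each has an ordinary side. In each proper triangle $abc$ choose one, say $k=t(b)=h(c)$. Then $A_b$ has the form prescribed in Section \ref{sec:SP}:
\begin{itemize}
\item If $h(b)$ is ordinary, $A_b$ is $L$ with a twist, which we call $\xi(b)$.
\item If $h(b)$ encloses a puncture, $A_b$ consists of two such bimodules. Their twists determine $\xi(b)$ and $\kappa$.
\item If $h(b)$ is pending of weight $4$, a generator of $A_b$ makes the field at $h(b)$ a quadratic extension $R_o$ of $L$. Put $\xi(b)=1$.
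\item If $h(b)$ is pending of weight $1$, a generator of $A_b$ identifies the field at $h(b)$ with a subfield $L^{\theta_o}$ of index $2$. Put $\xi(b)=1$.
\end{itemize}
The same applies to $A_c$. These choices do not conflict, since each monogon borders only one proper triangle.

In $\widetilde\mu_k(Y_0)$, the only bimodules between $h(b)$ and $t(c)$ are $A_a$ and $A_b\otimes_LA_c$. By \eqref{eq:B} they have equal dimensions over $F$ for each pair of vertices. As $\mu_k(Y_0)$ is 2-acyclic, both belong to the trivial summand, so they are dual to each other. Hence $A_a$ is the arrow of twist $\xi(a):=(\xi(b)\xi(c))^{-1}$, cut down by $\eta$.

We have found field data and a function $\xi$ that is a coloring once $q$ is released, such that $A$ is the species of $\SP(\tau_0,\xi,\eps)$ for any $\eps$. By Proposition \ref{prop:existence}, it remains to prove condition (3) at $q$.

\emph{Step 3: the last puncture.} For a species $A'$ let
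$$\delta_{ij}(A')=[e_iA'e_j]-[(e_jA'e_i)^\vee]$$
in the Grothendieck group of $F_i$-$F_j$-bimodules. Reduction does not change $\delta$, so the classes $\delta$ of the mutation of a 2-acyclic SP depend only on its species. A 2-acyclic species is determined by $\delta$, and none of its $\delta_{ij}$ involves simple bimodules with both signs.

Since $|\punct|\geq2$, some sequence of flips leads from $\tau_0$ to a triangulation in which $q$ is enclosed. Just before $q$ first becomes enclosed, it has valence $2$. Stop at the first triangulation $\tau_m$ in which $q$ has valence $2$, and let $Y_1,\dots,Y_m$ be the corresponding mutations of $Y_0$. By Proposition \ref{prop:released} and induction, $Y_j$ has the same classes $\delta$ as the SP of the flipped coloring $\xi_j$ of $\tau_j$ for $j\leq m$, and the same species for $j<m$. If $b$ and $c$ are the two corners at $q$ in $\tau_m$, then $\delta_{h(b),t(b)}$ is the difference of the simple bimodules of twists $\xi_m(b)$ and $\xi_m(c)^{-1}$. Since $Y_m$ is 2-acyclic, $\xi_m(b)\xi_m(c)=1$. This product is conjugate to the product of $\xi$ around $q$.
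\end{proof}

\begin{thm}\label{thm:trichotomy}
Let $\SSigma$ be as in Section \ref{sec:surfaces}, and let $\omega$ and $\tau$ be arbitrary.
\begin{enumerate}
\item Let $E/F$ be as in Example \ref{ex:cyclic}. Then $B(\tau,\omega)$ has a non-degenerate realization by subextensions of $E/F$ if and only if $\partial\Sigma\neq\varnothing$, or $|\punct|=1$, or $u$ is even. The same criterion holds for arbitrary realizations over a finite field of odd characteristic.
\item $B(\tau,\omega)$ has a non-degenerate realization by fields over some $F$ if and only if $\SSigma$ is not a closed sphere with $|\punct|\geq2$ and $u=1$. One can then take $F=\Q$.
\item $B(\tau,\omega)$ always has a non-degenerate realization by division algebras over $\Q$.
\end{enumerate}
In every positive case, the realizations can be chosen so that flips are compatible with SP-mutation.
\end{thm}

\begin{proof}
If $\Sigma$ is closed and $|\punct|=1$, release the puncture. Colorings then exist for any field data, no arc is ever folded, and Proposition \ref{prop:released} applies to all flips. So assume we are not in this case.

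(1) Existence follows from Proposition \ref{prop:existence} and Corollary \ref{coro:nondeg}; over a finite field, use the extensions of degrees $2$ and $4$. Conversely, finite division algebras are fields, so in both settings the group $\Aut(L/F)$ of Theorem \ref{thm:obstruction} is cyclic. All loops around points of weight $1$ go to its only involution. On a closed surface the loops around the orbifold points add up to zero in homology, so $u$ is even.

(2) On a sphere with $u=1$, the loop around the point of weight $1$ is a product of loops around points of weight $4$. So the homomorphism of Theorem \ref{thm:obstruction} does not exist.

In the other cases take $L=\Q(\sqrt{-1},\sqrt[4]{2})$. Its automorphism group is dihedral of order $8$, and the central involution $\theta$ is a commutator. If $\partial\Sigma\neq\varnothing$, or $u$ is even, or $g\geq1$, put $\theta_o=\theta$ whenever $\omega(o)=1$. If $\Sigma$ is a sphere and $u\geq3$ is odd, assign the involutions of a Klein four-subgroup to three of the points of weight $1$, and $\theta$ to the rest. The standard presentation of $\pi_1(\Sigma\setminus\orb)$ provides the homomorphism required by Proposition \ref{prop:existence}.

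(3) Apply Theorem \ref{thm:main} to the constant weight $4$ and $L=F=\Q$, with $s_o^2=-1$ if $\omega(o)=1$ and $s_o^2=2$ if $\omega(o)=4$. Here $\Gamma=1$, so there is a coloring. Tensor all the SPs with the quaternion algebra $H=(-1,-1)_\Q$. The algebras $H$ and $H\otimes\Q(\sqrt2)$ are division algebras, because $\Q(\sqrt2)$ is real, whereas $H\otimes\Q(\sqrt{-1})\cong M_2(\Q(\sqrt{-1}))$. Cut down each matrix factor by an idempotent of rank one. By Lemma \ref{lem:operations}, the resulting SPs are 2-acyclic and compatible with flips.

The division algebra at $i$ now has dimension $2d_i$ over $\Q$. A corner counted by $n_{ij}$ contributes dimension $4$, doubled for each pending end and then halved for each end of weight $1$. This is $4m_im_j$, so the matrix realized is \eqref{eq:B}.
\end{proof}

\begin{remark}
The homomorphisms above describe branched covers of $\Sigma$. Such covers are used in \cite[Section 12]{FeST} to construct unfoldings. The exceptional spheres in (2) are, with the two weights interchanged, those for which the existence of an unfolding is left open there.
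\end{remark}

\section{An example and some problems}\label{sec:examples}

\begin{ex}
Consider a sphere with punctures $p,q$ and orbifold points $o_1,o_2,o_3$. Enclose $p$, and take two proper triangles $abc$ and $a'b'c'$ sharing an arc $k$, with corners
$$
k\xrightarrow{c}\ell\xrightarrow{b}o_1\xrightarrow{a}k,\qquad k\xrightarrow{c'}o_2\xrightarrow{b'}o_3\xrightarrow{a'}k .
$$
Here the pending arcs are named after their orbifold points. For $\eps=1$,
$$
\widehat S=abc+a'b'c'-x_px_q\;a\,s_{o_1}b\,e_r\,c\;a's_{o_3}b's_{o_2}c' .
$$
For the weights $(1,4,4)$ and the order $k,\ell,r,o_1,o_2,o_3$, the matrix is
$$
\begin{pmatrix}
0&-1&-1&1&-2&2\\ 1&0&0&-1&0&0\\ 1&0&0&-1&0&0\\
-2&2&2&0&0&0\\ 1&0&0&0&0&-2\\ -1&0&0&0&2&0
\end{pmatrix}.
$$
It has no non-degenerate realization by fields. It has one with division algebras $H$, $H$, $H$, $\Q(\sqrt{-1})$, $H\otimes\Q(\sqrt2)$, $H\otimes\Q(\sqrt2)$. For the weights $(1,1,1)$ a biquadratic extension $L/F$ works, but no cyclic one does. For $(1,1,4)$ and $(4,4,4)$ the cyclic data work.
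\end{ex}

\begin{problem}
Treat characteristic $2$, and the closed spheres with $|\M|+|\orb|=4$. For these spheres the cycle $C$ of Lemma \ref{lem:determinacy} has length $3$, and our argument does not apply.
\end{problem}

\begin{problem}
Classify the non-degenerate potentials on the species above, as is done without punctures in \cite[Section 11]{GL2}.
\end{problem}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

By Lemma \ref{lem:operations}, it suffices to prove the statements for the SPs $\hSP$, with $\approx$ in place of right-equivalence. A \emph{word} is an $L$-multiple of a composable product of arrows and elements $s_k$. Its length is its number of arrows. Every word has a twist.

\begin{lemma}\label{lem:elimination}
Let $a_i,d_i$ $(1\leq i\leq m)$ be distinct arrows such that each $a_id_i$ is a cycle of trivial twist. Suppose that
$$S=\sum_i(a_i+v_i)d_i+W(a_1,\dots,a_m),$$
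where $W$ is a sum of cyclic words without the $d_j$, and $v_i$ has positive order, has the ends and twist of $a_i$, and involves no $a_j$ or $d_j$. Then the SP is $\approx$ the SP with potential $W(-v_1,\dots,-v_m)$ on the remaining arrows.
\end{lemma}

\begin{proof}
Substitute $a_i\mapsto a_i-v_i$. By Remark \ref{rem:rules}(2), $W(a-v)-W(-v)\sim\sum_ia_iw_i$, where $w_i$ has the twist of $d_i$ and involves no $d_j$. Now substitute $d_i\mapsto d_i-w_i$. Both substitutions are triangular, hence automorphisms. The result is $\sum_ia_id_i+W(-v)$, and the first sum is trivial by Remark \ref{rem:rules}(3).
\end{proof}

\subsection{Flips of arcs that are not folded}
In each case, $W$ collects the terms of \eqref{eq:potential} that are not displayed. Its arguments are the only ways in which the displayed arrows occur in it.

\begin{case}\emph{$k$ is ordinary and lies on no 2-cycle.}
The computation follows the one for quivers in \cite{L1,GLM}. With the notation of \eqref{eq:flip},
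$$\widehat S=a_1b_1c_1+a_2b_2c_2+W(a_1,a_2,b_1c_2,b_2c_1).$$
Since $R_k=L$, the duals $b_i^*,c_j^*$ and the composites $[b_ic_j]$ are arrows, with the twists in \eqref{eq:flip}. Moreover $c_U=\sum b_i^*b_i$ and $c_V=\sum c_jc_j^*$. The premutated potential is therefore
$$
\sum_i(a_i+c_i^*b_i^*)[b_ic_i]+c_2^*b_1^*[b_1c_2]+c_1^*b_2^*[b_2c_1]+W(a_1,a_2,[b_1c_2],[b_2c_1]).
$$
Apply Lemma \ref{lem:elimination}, and then change the signs of $b_1^*$ and $c_2^*$. We obtain
$$
c_2^*b_1^*[b_1c_2]+c_1^*b_2^*[b_2c_1]+W(c_1^*b_1^*,c_2^*b_2^*,[b_1c_2],[b_2c_1]).
$$
Both new triangles are proper, because $k$ lies on no 2-cycle. So this is $\hSP(\sigma,\zeta,\eps)$.
\end{case}

\begin{case}\emph{$k$ is ordinary and lies on a 2-cycle.}
By Lemma \ref{lem:2cycles} we may assume that $C_p=b_1c_2$ for a puncture $p$ of valence $2$. Let $r=h(b_1)$ be the other arc at $p$, and put $y=y_p$. Then
\begin{align*}
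\widehat S&=a_1b_1c_1+a_2b_2c_2+y\,b_1c_2+W(a_1a_2,b_2c_1)\\
&\sim y\,(b_1+y^{-1}a_2b_2)(c_2+y^{-1}c_1a_1)-y^{-1}a_1a_2b_2c_1+W(a_1a_2,b_2c_1).
\end{align*}
Condition (3) at $p$ says that $\xi(b_1)\xi(c_2)=1$. So $a_2b_2$ has the twist of $b_1$, and $c_1a_1$ that of $c_2$. We can therefore split off the first term, which leaves
\begin{equation}\label{eq:digon}
-y^{-1}a_1a_2b_2c_1+W(a_1a_2,b_2c_1).
\end{equation}
Now $k$ lies on no 2-cycle. With $\alpha=[b_2c_1]$, the premutation at $k$ has potential
\begin{equation}\label{eq:selffolded}
\alpha\,(c_1^*b_2^*-y^{-1}a_1a_2)+W(a_1a_2,\alpha).
\end{equation}
In $\sigma$, the new arc $\ell$ encloses $p$, with folded side $r$ and $\kappa=\zeta(c_2^*)=\xi(b_1)$. Put
$$\beta=c_1^*+a_1,\qquad\gamma=b_2^*-y^{-1}a_2 .$$
We have $\xi(a_1)\kappa=\xi(c_1)^{-1}$ and $\xi(a_2)=\kappa\,\xi(b_2)^{-1}$. Hence, for the embedding $z\mapsto ze_\ell+\kappa(z)e_r$, the elements $\beta$ and $\gamma$ are arrows starting and ending at $R_\ell$, of twists $\zeta(c_1^*)$ and $\zeta(b_2^*)$. Since $s_\ell=-ye_r$, we have $\beta s_\ell\gamma=a_1a_2$. So \eqref{eq:selffolded} equals $\alpha\beta\gamma+W(\beta s_\ell\gamma,\alpha)$, which is the potential of $\hSP(\sigma,\zeta,\eps)$.
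\end{case}

\begin{case}\emph{$k$ is the loop of a self-folded triangle.}
This flip is inverse to one from Case 2, so we may write $\widehat S$ in the form \eqref{eq:selffolded}. Call $c_1$ and $b_2$ the duals of $c_1^*$ and $b_2^*$. The premutated potential is
$$(\alpha+b_2c_1)[c_1^*b_2^*]-y^{-1}\alpha a_1a_2+W(a_1a_2,\alpha).$$
Lemma \ref{lem:elimination} and a change of the sign of $b_2$ turn it into \eqref{eq:digon}, as required.
\end{case}

\begin{case}\emph{$k$ is pending.}
For later use we treat any monogon, with loop $k$, and premutate at the unit of $R_k$. For a pending arc put $s=s_k$. For a self-folded triangle, we let any $s\in(Fe_\ell+Fe_r)\setminus F$ take the place of $s_k$. We then move the monogon by \eqref{eq:pendingflip} with $\theta_o=1$, keeping $\kappa$. In both situations
$$s=\lambda+s_0,\qquad\lambda\in F,\quad s_0^2\in L^\times,\quad R_k=L\oplus Ls_0,$$
with $\lambda=0$ in the first and $s_0\in F^\times(e_\ell-e_r)$ in the second. Put $\bar s=\lambda-s_0$.

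With the notation of \eqref{eq:pendingflip}, $\widehat S=abc+W(a,bsc)$. The composite bimodule is the sum of the arrows $[bc]$ and $[bsc]$. The left basis $b,bs_0$ of $U$ has dual basis $b^*,s_0^{-1}b^*$, and the right basis $c,s_0c$ of $V$ has dual basis $c^*,c^*s_0^{-1}$. Here $b^*$ and $c^*$ are arrows of twists $\xi(b)^{-1}$ and $\xi(c)^{-1}$. Since $c_U$ commutes with $s_0$,
$$
c_Uc_V=c_U\,(cc^*+s_0cc^*s_0^{-1})\sim2\,c_Ucc^*,\qquad
[c_Uc_V]\sim2\,c^*b^*[bc]+2\,c^*s_0^{-1}b^*[bs_0c].
$$
The elements $a'=[bsc]$, $b'=2c^*$ and $c'=s_0^{-1}b^*$ are arrows with the twists in \eqref{eq:pendingflip}. Since $[bs_0c]=a'-\lambda[bc]$, the premutated potential is
$$(a-b'\bar sc')[bc]+a'b'c'+W(a,a').$$
Lemma \ref{lem:elimination} turns it into $a'b'c'+W(b'\bar sc',a')$. This is the potential of the new triangulation, with $s$ replaced by $\bar s$. For a pending arc $\bar s=-s$, which accounts for the change of $\eps(o)$.
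\end{case}

This proves Theorem \ref{thm:main}(2) for arcs that are not folded. If $x_q=0$, then $C_q$ does not occur in $\widehat S$. Apart from the twist of $C_p$, condition (3) and the inequality $x_p\neq0$ were used, here and in Proposition \ref{prop:realizes}, only at punctures of valence at most $2$ in $\tau$. So Proposition \ref{prop:released} is proved as well.

\subsection{Pops}

\begin{lemma}\label{lem:determinacy}
Let $\Sigma$ be closed, and suppose that all punctures but one are enclosed in $\tau$. At the self-folded triangles allow any $s_\ell\in(Fe_\ell+Fe_r)\setminus F$. Write $\widehat S=\sum abc+yC$, and let $C'$ be obtained from $C$ by omitting one such factor $s_\ell$. Then $\widehat S+\lambda C'$ is right-equivalent to $\widehat S$ for all $\lambda\in F$.
\end{lemma}

\begin{proof}
There are $4g-3+|\punct|+|\orb|\geq2$ proper triangles, and $C$ contains each arrow exactly once. So its length $n$ is at least $6$. For an arrow $a$ in the triangle $abc$, write $C\sim aC_a$ and put
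$$D_a=bc+yC_a .$$
Under a substitution $a\mapsto a-v_a$, the part of the change of $\widehat S$ that is linear in the $v_a$ is $\sim-\sum_av_aD_a$.

Every potential is a convergent sum of cyclic words $za_1r_1\cdots a_mr_m$ of trivial twist, where $z\in L$ and each $r_i$ is $1$ or $s_{t(a_i)}$. Call $a_ir_ia_{i+1}$ a \emph{turn} if $r_i=1$ and the two arrows lie in the same triangle; indices are taken modulo $m$. After each arrow a word can continue in exactly two ways: by a turn, or as $C$ does. So a cyclic word without turns is a rotation of some $zC^j$.

\emph{Claim.} Let $w$ be a cyclic word as above, of length $m\geq n$, which has a turn if $m=n$. Then, modulo words of length greater than $m$, we have $w\sim\sum_av_aD_a$, where $v_a$ has the ends and twist of $a$ and has order at least $m/2$.

If $w$ has a turn, then $w\sim v\,bc=vD_a-y\,vC_a$ for some triangle $abc$. The word $v$ has length $m-2\geq m/2$, and $vC_a$ has length $m+n-3>m$.

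If $w$ has no turn, then $m\geq2n$. Fix a triangle $abc$. We have $w\sim y\,(va)C_a$, where $v$ is a word of length $m-n\geq n$ whose first arrow is $a$. Hence
$$
w\sim(va)D_a-v\,abc\sim(va)D_a-(cv)D_c+y\,cvC_c .
$$
The words $va$ and $cv$ have length $m-n+1>m/2$. The word $cvC_c$ has length $m$ and contains the turn $ca$, so the previous paragraph applies to it. In all these formulas the twists are the required ones, because $w$ has trivial twist. The claim follows.

Now let $S'$ have order at least $m$, and let its part of length $m$ be a sum of words as in the claim. Write that part as $\sum_av_aD_a$ modulo longer words, and let $\varphi$ be the automorphism $a\mapsto a-v_a$. The terms of $\varphi(\widehat S)$ with two or more factors $v_a$ have length at least $2(m/2)+1$. Also $\varphi(S')-S'$ has order greater than $m$. So $\varphi(\widehat S+S')\sim\widehat S+S''$, with $S''$ of order greater than $m$.

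The word $C'$ has length $n$, trivial twist and a turn. So we can start with $S'=\lambda C'$ and $m=n$, and repeat for every $m>n$. The composites of the automorphisms converge, because the orders of the $v_a$ tend to infinity. Their limit is the desired right-equivalence.
\end{proof}

Suppose $p$ is enclosed in $\tau$. For $s\in(Fe_\ell+Fe_r)\setminus F$, let $\hSP(\tau,\xi,\eps;s)$ be the SP defined with $s$ in place of $s_\ell$ at the loop around $p$.

\begin{prop}\label{prop:shift}
$\hSP(\tau,\xi,\eps;s)\approx\hSP(\tau,\xi,\eps;s+\lambda)$ for every $\lambda\in F$.
\end{prop}

\begin{proof}
The triangulations in which $p$ is enclosed correspond to the ideal triangulations of $(\Sigma,\M\setminus\{p\},\orb\cup\{p\})$. So any two are connected by moves of two kinds.
\begin{itemize}
\item The flip of an arc other than $\ell$ that is not folded. In Cases 1--4 the element $s$ then occurs only inside $W$. So those computations hold for every $s$, and they keep it.
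\item The move of the monogon of $p$ described in Case 4. It replaces $s$ by $\bar s$, and $s+\lambda$ by $\bar s+\lambda$.
\end{itemize}
Each move is a bijection on the data $(\xi,\eps,s)$ and is realized by a mutation, which preserves $\approx$. It is thus enough to prove the proposition for one $\tau$ and all $(\xi,\eps,s)$.

If $\partial\Sigma\neq\varnothing$, choose $\tau$ with all punctures enclosed. Then $s$ does not occur in \eqref{eq:potential}, and there is nothing to prove. If $\Sigma$ is closed, it has a puncture $q\neq p$. Choose $\tau$ with all punctures but $q$ enclosed. Replacing $s$ by $s+\lambda$ adds $\lambda y_qC'$ to the potential, and Lemma \ref{lem:determinacy} applies.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
Consider the pop at $p$, and keep the names $e_\ell,e_r$ for the idempotents of the two tagged arcs as they were before it. The old embedding $\iota(z)=ze_\ell+\kappa(z)e_r$ is replaced by
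$$z\mapsto ze_r+\kappa^{-1}(z)e_\ell=\iota(\kappa^{-1}(z)).$$
By \eqref{eq:pop}, the arrows $b$ and $c$ satisfy the same relations as before, so $\widehat A$ is unchanged. In the potential, $s_\ell=-y_pe_r$ is replaced by $y_pe_\ell=s_\ell+y_p$. Proposition \ref{prop:shift} now gives part (1). The colored flip of a folded side is a pop followed by the flip of Case 3, so part (2) holds for all tagged arcs.
\end{proof}

\end{document}
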